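\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pa}{P_{\mathrm{arc}}}

\title{The Bipartite Sherrington-Kirkpatrick Model\\ at Every Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Restricted Boltzmann Machine (RBM) with Gaussian weights is a bipartite Sherrington-Kirkpatrick (SK) spin glass. Its free energy was recently determined when the two layers have comparable sizes. For zero biases, we extend this solution to arbitrary layer sizes, with an error that is negligible compared with the contribution of the \emph{smaller} layer, uniformly in the temperature. We also prove that, at fixed total coupling strength, the quenched log-partition function is asymptotically convex in the square roots of the layer sizes. The ground state energy is therefore described by a single norm on the plane. Its ratio to the replica symmetric prediction is strictly monotone in the aspect ratio, and for very unequal layers the first correction is the Parisi constant of an explicit mixed $p$-spin model. As an application, we obtain the optimal cost of bipartite graph partitioning for parts of arbitrary sizes.
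\end{abstract}

\section{Introduction}

Spin glasses are among the few solvable models that resemble neural networks used in practice. The resemblance is closest for the Restricted Boltzmann Machine (RBM), in which $N_v$ visible spins are coupled to $N_h$ hidden spins. With independent Gaussian weights it becomes the bipartite version of the Sherrington-Kirkpatrick (SK) model. The two versions differ by one parameter, the aspect ratio $N_h/N_v$, which is also the main architectural choice in an RBM. This paper studies how the glassy physics depends on it.

Hartnett, Parker and Geist \cite{HPG} analyzed the bipartite model at general aspect ratio using the Parisi ansatz. They estimated its ground state energy numerically and related it to a graph partitioning problem. A rigorous treatment was long obstructed by the non-convexity of the interaction \cite{Mou}. Chen, Issa and Mourrat \cite{CIM} have now proved a variational formula for the limiting free energy, and external fields and general spins have since been included \cite{BM,CHI}.\footnote{For $N_v=N_h$ the free energy reduces to that of the SK model \cite{BS,CIM}. The zero temperature limit gives the $\ell_\infty\to\ell_1$ norm of a Gaussian matrix; see \cite{Norms} for this and other operator norms.}

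These results leave two questions open. First, they require each layer to contain a positive fraction of the $N=N_v+N_h$ spins, and their error is $o(N)$. When one layer is much smaller than the other, this error is larger than the whole effect of replica symmetry breaking. Second, they give a separate variational problem for each aspect ratio, and say little about how the answers compare. For the ground state, Stojnic \cite{Sto} proved a lower bound in terms of the SK model, together with the replica symmetric upper bound and an improvement of it.

We address both questions for zero biases, the setting of the replica symmetry breaking analysis in \cite{HPG}. Write $n=N_v$ and $m=N_h$, with $n\le m$. We show that the variational formula holds with error $o(n)$ at fixed temperature, however large $m$ is, and we give a version that is uniform down to zero temperature (Theorem~\ref{t:uniform}). For $m\gg n$ we reduce it to a one-species Parisi formula (Theorem~\ref{t:wide}). We also show that it is convex in a suitable pair of variables (Theorem~\ref{t:convex}). For an $n\times m$ standard Gaussian matrix $J$, these results give
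\begin{equation}\label{eq:main}
\E\max_{v\in\{\pm1\}^n,\,h\in\{\pm1\}^m} v^{\mathsf T}Jh=\big(n\sqrt m+m\sqrt n\big)\,g\Big(\frac{\sqrt n}{\sqrt n+\sqrt m}\Big)+o\big(n\sqrt m\big)
\end{equation}
as $n\to\infty$, uniformly in $m\ge n$. The function $g$ is convex. It decreases strictly from the replica symmetric value $g(0)=\sqrt{2/\pi}$ to the Parisi constant $g(1/2)=P_*\approx0.7632$, and we identify its slope at $0$ (Theorem~\ref{t:gs}).

Several of our tools are borrowed. The martingale form of the Parisi functional comes from \cite{AC,Uninv,CIM0}, and \cite{CHI} gives a martingale formula for non-convex models. Our contribution there is to remove the layer sizes from the constraints by rescaling time. A similar dependence on square roots of species sizes appears in the algorithmic threshold of spherical models \cite{HS}. Replacing many random terms by a Gaussian spin glass follows \cite{CH,DMS,Pan}.

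Sec.~\ref{s:model} contains the analysis of the bipartite model. Sec.~\ref{s:graph} applies it to graph partitioning and Sec.~\ref{s:rbm} to wide RBMs. We conclude in Sec.~\ref{s:concl}.

\section{The Bipartite Sherrington-Kirkpatrick Model}\label{s:model}

The Hamiltonian and partition function are
\begin{equation}
H=-(nm)^{-1/4}\sum_{i=1}^{n}\sum_{j=1}^{m}J_{ij}v_ih_j\,,\qquad Z=\sum_{v,h}e^{-\beta H}\,,
\end{equation}
where $v_i,h_j\in\{\pm1\}$, the $J_{ij}$ are independent standard Gaussians, and $\beta=1/T$. This is the model of \cite{HPG} with $w=1$, $w_0=0$ and no biases. The two layers feel fields of different typical strengths, so we introduce the effective temperatures
\begin{equation}
T_v=T\,(n/m)^{1/4}\,,\qquad T_h=T\,(m/n)^{1/4}\,.
\end{equation}
Throughout, $c$ and $C$ denote positive constants, and $z$ is a standard Gaussian.

Two standard estimates will be used repeatedly. For a centered process $Y$ on a finite set $\Sigma$, let $u_Y(t)=\E\log\sum_\sigma e^{tY(\sigma)}$. Then
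\begin{equation}\label{eq:soft}
0\le \frac{u_Y(t)}{t}-\E\max Y\le\frac{\log|\Sigma|}{t}\,.
\end{equation}
A comparison of two processes at one large value of $t$ therefore extends to all larger $t$, and to their maxima. If $Y$ and $Y'$ are Gaussian, interpolation gives
\begin{equation}\label{eq:interp}
|u_Y(t)-u_{Y'}(t)|\le t^2\max_{\sigma,\sigma'}\big|\E Y(\sigma)Y(\sigma')-\E Y'(\sigma)Y'(\sigma')\big|\,.
\end{equation}

\subsection{Review: Layers of Comparable Size}

A \emph{path} is a bounded, non-decreasing, right-continuous function $r:[0,1)\to[0,\infty)$. Choose $L\ge\sup r$, let $\zeta(t)$ be the Lebesgue measure of $\{x:r(x)\le t\}$, and solve the Parisi equation
\begin{equation}
\partial_tf+\tfrac12\big(\partial_y^2f+\zeta(t)(\partial_yf)^2\big)=0\,,\qquad f(L,y)=\log2\cosh y\,.
\end{equation}
The quantity $\Psi(r)=f(0,0)-L/2$ does not depend on $L$. It is $\frac12$-Lipschitz in $L^1$, and $\Psi(0)=\log2$. Define
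\begin{align}
\Lambda(q)&=\sup_r\Big\{\Psi(r)+\frac12\int_0^1 qr\,\dd x\Big\}\,,\\
\Phi(T_v,T_h)&=\inf_{q,q'}\Big\{T_v^2\Lambda(q)+T_h^2\Lambda(q')+\frac12\int_0^1(1-qq')\,\dd x\Big\}\,,\label{eq:Phi}
\end{align}
where $r,q,q'$ range over paths. By the Lipschitz bound, $\Lambda(q)=\infty$ unless $q\le1$, so we restrict $q$ and $q'$ to take values in $[0,1]$.

Theorem 1.1 of \cite{CIM} states that if $n\to\infty$ with $m/n$ tending to a positive finite limit, then at fixed $T$
\begin{equation}\label{eq:CIM}
\E\log Z=\beta^2\sqrt{nm}\;\Phi(T_v,T_h)+o(n+m)\,.
\end{equation}
To match their notation, take $\xi(x_1,x_2)=x_1x_2$, $\psi_\circ(r/2)=\log2-\Psi(r)$ and $p=(nq,mq')/(n+m)$.

The same theorem with one species gives the limit of $N^{-1}\E\log Z$ in the SK model as
\[
p_{\rm SK}(\beta)=\inf_q\Big\{\Lambda(q)+\frac{\beta^2}{4}\int_0^1(1-q^2)\,\dd x\Big\}\,.
\]
Since $2qq'\le q^2+q'^2$, with equality for $q=q'$, this recovers the known identity
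\begin{equation}\label{eq:balanced}
\Phi(T,T)=2T^2p_{\rm SK}(1/T)\,.
\end{equation}
The Parisi constant is $P_*=\lim_{\beta\to\infty}p_{\rm SK}(\beta)/\beta$.

\subsection{Convexity in the Layer Sizes}

Eq.~\eqref{eq:Phi} shows that $\Phi$ is concave in $(T_v^2,T_h^2)$. In the unsquared variables the curvature has the opposite sign.

\begin{theorem}\label{t:convex}
The function $\Phi$ is jointly convex in $(T_v,T_h)\in(0,\infty)^2$. It is continuously differentiable, so the limiting free energy has no first order transition as the aspect ratio is varied.
\end{theorem}

At fixed $\mathrm{Var}(\beta H)=\beta^2\sqrt{nm}$, the pair $(T_v,T_h)$ is proportional to $(\sqrt n,\sqrt m)$. The theorem thus expresses convexity in the square roots of the layer sizes.

\begin{proof}
Let $M$ be a martingale with $|M|\le1$ on some interval $[0,L]$, in the filtration of a Brownian motion $B$. Let $\mathsf s(\mu)\ge0$ be the entropy of a spin with mean $\mu$, and set
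\begin{equation}
\begin{gathered}
X(M)=\E[M_LB_L]\,,\qquad S(M)=\E\,\mathsf s(M_L)\,,\qquad e_M(t)=\E M_t^2\,,\\
D_M(q)=\int_0^L\big(1-\max\{q,e_M(t)\}\big)\,\dd t\,.
\end{gathered}
\end{equation}

\emph{Step 1: a martingale formula for $\Lambda$.} The representation of Auffinger and Chen \cite{AC} reads
\[
f(0,0)=\sup_u\E\Big[\log2\cosh\Big(B_L+\int_0^L\zeta u\,\dd t\Big)-\frac12\int_0^L\zeta u^2\,\dd t\Big]\,,
\]
where $u$ is progressively measurable and $|u|\le1$. Insert $\log2\cosh y=\max_{|\mu|\le1}\{\mu y+\mathsf s(\mu)\}$, and let $M$ be the martingale with terminal value $\mu$. The terms containing $u$ become $\int\zeta\,\E[Mu-u^2/2]\,\dd t$, which is largest at $u=M$. Hence, as in \cite{Uninv},
\[
\Psi(r)=\sup_M\Big\{X(M)+S(M)+\frac12\int_0^1\dd x\int_{r(x)}^Le_M(t)\,\dd t-\frac L2\Big\}\,.
\]

Now add $\frac12\int qr\,\dd x$ and maximize over $r$ first. For numbers $q\in[0,1]$ and $r\in[0,L]$,
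\[
qr+\int_r^Le_M\,\dd t-L=-\int_0^r(1-q)\,\dd t-\int_r^L(1-e_M)\,\dd t\le-D_M(q)\,.
\]
Since $e_M$ is non-decreasing, equality holds at $r=\sup\{t:e_M(t)\le q\}$, with $\sup\emptyset=0$. This choice is non-decreasing in $q$, so applying it at each $x$ gives a path. Therefore
\[
\Lambda(q)=\sup_{L,M}\Big\{X(M)+S(M)-\frac12\int_0^1D_M(q(x))\,\dd x\Big\}\,.
\]

\emph{Step 2: rescaling time.} For $\tau>0$, the replacement $(M_t,B_t)\to(M_{t/\tau^2},\tau B_{t/\tau^2})$ is a bijection of the set of all such martingales. It multiplies $X$ by $\tau$ and $D$ by $\tau^2$, and it preserves $S$. If $\nu$ is the law of $q(x)$ for uniform $x$, it follows that
\begin{equation}\label{eq:K}
\tau^2\Lambda(q)=K(\tau,\nu):=\sup_{L,M}\Big\{\tau X(M)+\tau^2S(M)-\frac12\int D_M\,\dd\nu\Big\}\,.
\end{equation}
The expression in braces is a convex function of $\tau$, because $S\ge0$, plus an affine function of $\nu$. So $K$ is jointly convex.

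\emph{Step 3: relaxing the coupling.} Among probability measures $\pi$ on $[0,1]^2$ with given marginals $\pi_1,\pi_2$, the integral $\int qq'\,\dd\pi$ is largest for the law of a pair of paths $(q(x),q'(x))$. This is the rearrangement inequality. Thus
\begin{equation}\label{eq:relaxed}
\Phi(T_v,T_h)=\inf_\pi\Big\{K(T_v,\pi_1)+K(T_h,\pi_2)+\frac12\int(1-qq')\,\dd\pi\Big\}\,,
\end{equation}
where $\pi$ ranges over all probability measures on $[0,1]^2$. The functional is jointly convex in $(T_v,T_h,\pi)$, so its infimum over $\pi$ is convex.

Finally, concavity in $(T_v^2,T_h^2)$ provides a smooth function touching $\Phi$ from above at each point. A convex function with this property is differentiable, and hence continuously differentiable.
\end{proof}

\subsection{Strongly Unbalanced Layers}

From now on $n\le m$. For $m\gg n$ we sum over the hidden spins, and treat the result as a sum of many independent terms.

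\begin{lemma}\label{l:lind}
Let $Y_1,\dots,Y_m$ be independent, identically distributed, centered processes on a set of at most $2^n$ points, with $\E e^{c_0|Y_1(v)|}\le C_0$ for all $v$. Let $Y=m^{-1/2}\sum_jY_j$, and let $\tilde Y$ be the centered Gaussian process with the same covariance. There is $C=C(c_0,C_0)$ such that, for $m\ge Cn$ and all $\gamma>0$,
\begin{align}
|u_Y(\gamma\sqrt n)-u_{\tilde Y}(\gamma\sqrt n)|&\le Cn\gamma\,(n/m)^{1/6}\,,\\
|\E\max Y-\E\max\tilde Y|&\le C\sqrt n\,(n/m)^{1/6}\,.
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma_0=(m/n)^{1/6}$, and first take $\gamma\le\gamma_0$. Each $Y_j$ enters the exponent with coefficient $\lambda=\gamma\sqrt{n/m}\le(n/m)^{1/3}$, which is small. We replace the $Y_j$ by Gaussian processes one at a time.

Let $\langle\cdot\rangle$ be the Gibbs average formed from all terms except the $j$-th, and let $\varphi(l)=\log\langle e^{lY_j}\rangle$. The expectations of $\varphi'(0)$ and $\varphi''(0)$ depend only on the mean and covariance of $Y_j$. For $0\le l\le\lambda$,
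\[
|\varphi'''(l)|\le8\,\frac{\langle|Y_j|^3e^{lY_j}\rangle}{\langle e^{lY_j}\rangle}\le8\,\langle|Y_j|^3e^{lY_j}\rangle\langle e^{-lY_j}\rangle\,.
\]
Since $Y_j$ is independent of the Gibbs measure, the Cauchy-Schwarz inequality bounds the expectation of the right side by a constant. The same holds for the Gaussian replacement. The total error is thus at most
\[
Cm\lambda^3=Cn\gamma^3\sqrt{n/m}\le Cn\gamma\,(n/m)^{1/6}\,.
\]
For $\gamma>\gamma_0$, and for the maxima, use Eq.~\eqref{eq:soft} at $t=\gamma_0\sqrt n$.
\end{proof}

Set $s=1/T_h$. Let $\mu_s$ and $\sigma_s^2$ be the mean and variance of $\log2\cosh(sz)$, and define
\begin{equation}
\phi_s(y)=\frac{\log2\cosh(sy)-\mu_s}{\sigma_s}\,,\qquad \xi_s(q)=\E\,\phi_s(z)\phi_s(z_q)\,,\qquad\gamma=\sigma_s\sqrt{m/n}\,,
\end{equation}
where $z_q$ is a standard Gaussian with correlation $q$ to $z$.

We have $0\le\log\cosh(sy)\le\min\{s,s^2\}(1+y^2)$. Projecting on the second Hermite polynomial gives $\sqrt2\,\sigma_s\ge s^2\,\E\,\mathrm{sech}^2(sz)\ge c\min\{s,s^2\}$. Consequently, with absolute constants,
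\begin{equation}\label{eq:sigma}
|\phi_s(y)|\le C(1+y^2)\,,\qquad \sigma_s\asymp\min\{s,s^2\}\,,\qquad\gamma\asymp\min\{\beta^2,\beta(m/n)^{1/4}\}\,.
\end{equation}
By dominated convergence, $\phi_s$ extends continuously in Gaussian $L^2$ to $s\in[0,\infty]$. So $\xi_s$ extends continuously in the uniform norm. At the endpoints, $\xi_0(q)=q^2$, while $\xi_\infty$ is proportional to
\begin{equation}
\xi_{\rm arc}(q)=\mathrm{Cov}(|z|,|z_q|)=\frac2\pi\Big(\sqrt{1-q^2}+q\arcsin q-1\Big)\,.
\end{equation}

The Hermite expansion shows that each of these functions is an even power series with non-negative, summable coefficients. Such a $\xi$ defines a mixed $p$-spin model: a Gaussian process $\tilde Y$ on $\{\pm1\}^n$ with covariance $\xi(v\cdot v'/n)$. Write $\mathcal P_n(\gamma;\xi)=n^{-1}u_{\tilde Y}(\gamma\sqrt n)$. For polynomial $\xi$ this converges to a limit $\mathcal P(\gamma;\xi)$, given by the ordinary Parisi formula \cite{GT,Tal}. Eq.~\eqref{eq:interp} extends the convergence to our series.

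By Eq.~\eqref{eq:soft}, $n^{-1/2}\E\max\tilde Y$ also converges. We denote its limit for $\xi_{\rm arc}$ by $\Pa$.

\begin{theorem}\label{t:wide}
There is an absolute constant $C$ such that, for all $m\ge Cn$ and $T>0$,
\begin{align}
\big|\E\log Z-m\mu_s-n\mathcal P_n(\gamma;\xi_s)\big|&\le Cn\gamma\,(n/m)^{1/6}\,,\label{eq:wide1}\\
\big|\beta^2\sqrt{nm}\,\Phi(T_v,T_h)-m\mu_s-n\mathcal P(\gamma;\xi_s)\big|&\le Cn\gamma\,(n/m)^{1/6}\,.\label{eq:wide2}
\end{align}
\end{theorem}

\begin{proof}
Let $y_j(v)=n^{-1/2}\sum_iJ_{ij}v_i$. Summing over $h$ gives
\[
\log Z=m\mu_s+\log\sum_v\exp\Big(\sigma_s\sum_j\phi_s(y_j(v))\Big)\,.
\]
The processes $Y_j=\phi_s(y_j)$ have covariance $\xi_s(v\cdot v'/n)$. By Eq.~\eqref{eq:sigma} they satisfy the hypothesis of Lemma~\ref{l:lind} with absolute constants, which gives Eq.~\eqref{eq:wide1}.

Replacing $(n,m)$ by $(kn,km)$ leaves $s$ and $\gamma$ unchanged. Dividing by $k$, letting $k\to\infty$ and using Eq.~\eqref{eq:CIM} gives Eq.~\eqref{eq:wide2}.
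\end{proof}

\subsection{Free Energy for Arbitrary Layer Sizes}

We can now remove all restrictions on the aspect ratio and the temperature from Eq.~\eqref{eq:CIM}.

\begin{theorem}\label{t:uniform}
There is a sequence $\varepsilon_n\to0$ such that, for all $m\ge n$ and $T>0$,
\begin{equation}\label{eq:uniform}
\big|\E\log Z-\beta^2\sqrt{nm}\,\Phi(T_v,T_h)\big|\le\varepsilon_n\,n\Big(1+\min\{\beta^2,\beta(m/n)^{1/4}\}\Big)\,.
\end{equation}
In particular, at fixed temperature the error is $o(\min\{N_v,N_h\})$.
\end{theorem}

\begin{proof}
Let $U_{n,m}(s)=n^{-1}\E\log Z$, regarded as a function of $s$. By Eq.~\eqref{eq:CIM}, $U_{kn,km}(s)\to n^{-1}\beta^2\sqrt{nm}\,\Phi$ as $k\to\infty$. In view of Eq.~\eqref{eq:sigma}, it suffices to show that
\begin{equation}\label{eq:cauchy}
U_{n,m}(s)-U_{kn,km}(s)=o(1+\gamma)
\end{equation}
along any sequence of quadruples $(n,m,k,s)$ with $n\to\infty$. Passing to a subsequence, we may assume that $m/n$ and $s$ converge, possibly to $\infty$.

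Suppose $m/n$ has a finite limit. Since $-\beta H=s\,v^{\mathsf T}Jh/\sqrt n$ and $\E\max v^{\mathsf T}Jh\le\sqrt{2nm(n+m)\log2}$, both functions in Eq.~\eqref{eq:cauchy} are $C$-Lipschitz in $s$. By Eq.~\eqref{eq:CIM} they converge pointwise to the same limit. Their difference therefore tends to zero uniformly on $[0,s_0]$, for any fixed $s_0\ge1$. For $s\ge s_0$, Eq.~\eqref{eq:soft} bounds the difference by $s\,(o(1)+C/s_0)$. Since $\gamma\ge cs$ in that range and $s_0$ is arbitrary, Eq.~\eqref{eq:cauchy} follows.

Suppose instead that $m/n\to\infty$. By Eq.~\eqref{eq:wide1}, the left side of Eq.~\eqref{eq:cauchy} equals
\[
\mathcal P_n(\gamma;\xi_s)-\mathcal P_{kn}(\gamma;\xi_s)+o(\gamma)\,.
\]
Along our subsequence, $\xi_s$ converges uniformly to some $\xi_{s_*}$ with $s_*\in[0,\infty]$. By Eq.~\eqref{eq:interp}, both terms converge to $\mathcal P(\gamma;\xi_{s_*})$ at each fixed $\gamma$. They are $\sqrt{2\log2}$-Lipschitz in $\gamma$, so the convergence is uniform on any interval $[0,\gamma_0]$. For $\gamma\ge\gamma_0$, Eq.~\eqref{eq:soft} bounds their difference by $\gamma\,(o(1)+C/\gamma_0)$. Since $\gamma_0$ is arbitrary, Eq.~\eqref{eq:cauchy} follows again.
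\end{proof}

\subsection{Ground State Energy}

The function $T\,\E\log Z$ is non-decreasing in $T$, so $\Phi(\epsilon a,\epsilon b)/\epsilon$ is non-decreasing in $\epsilon$. Its limit as $\epsilon\to0$ is therefore an infimum over $\epsilon$, which can be evaluated in Eq.~\eqref{eq:Phi}:
\begin{equation}\label{eq:norm}
\|(a,b)\|:=\lim_{\epsilon\to0}\frac{\Phi(\epsilon a,\epsilon b)}{\epsilon}=\inf_{q,q'}\Big[2\big(a^2\Lambda(q)+b^2\Lambda(q')\big)\int_0^1(1-qq')\,\dd x\Big]^{1/2}\,.
\end{equation}
Here $a,b>0$, and the infimum is over paths with finite $\Lambda$. This function is symmetric, homogeneous of degree one and non-decreasing in each variable. By Theorem~\ref{t:convex} it is convex. It thus extends to a norm on the plane, as the notation suggests.

Let $g(\theta)=\|(\theta,1-\theta)\|$. Multiplying Eq.~\eqref{eq:uniform} by $T(nm)^{1/4}$ and letting $T\to0$ gives
\begin{equation}\label{eq:gsnorm}
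\Big|\E\max_{v,h}v^{\mathsf T}Jh-\sqrt{nm}\;\|(\sqrt n,\sqrt m)\|\Big|\le\varepsilon_n\,n\sqrt m\,,
\end{equation}
which is Eq.~\eqref{eq:main}. The replica symmetric ground state of \cite{HPG} corresponds to replacing $g$ by the constant $\sqrt{2/\pi}$. The bounds $P_*\le g\le\sqrt{2/\pi}$ are due to Stojnic \cite{Sto}.

\begin{theorem}\label{t:gs}
The function $g$ is convex on $[0,1]$, symmetric about $1/2$, and strictly decreasing on $[0,1/2]$. Moreover:
\begin{enumerate}
\item[(a)] As $\theta\to0$, $\;g(\theta)=\sqrt{2/\pi}\,(1-\theta)+\Pa\,\theta+O(\theta^{4/3})$, and $0.673<\Pa<0.710$.
\item[(b)] For $0\le\theta\le1/2$,
\[
\sqrt{2/\pi}\,(1-\theta)+\Pa\,\theta\;\le\;g(\theta)\;\le\;\sqrt{2/\pi}\,(1-2\theta)+2P_*\theta\,.
\]
\item[(c)] There is $c>0$ such that, for all $\theta\in[0,1]$,
\[
P_*+c\,(1-2\theta)^2\;\le\;g(\theta)\;\le\;P_*\sqrt{1+(1-2\theta)^2}\,.
\]
\end{enumerate}
\end{theorem}

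The relative error of the replica symmetric energy is therefore largest for equal layers, and decreases strictly as they become more unequal. The explicit lower bounds come from the following construction, which lets the two layers run at different speeds.

\begin{lemma}\label{l:speed}
Let $V_t=\int_0^tu\,\dd B$, $0\le t\le1$, be a martingale in the filtration of $B$ with $|V|\le1$ and $\E u_t^2=1$. Put $A(t)=\E u_t$. Let $e$ be an increasing bijection of $[0,1]$ such that $e$ and $e^{-1}$ are absolutely continuous. Then
\begin{equation}\label{eq:speed}
\|(a,b)\|\ge a\int_0^1A(t)\sqrt{(e^{-1})'(t)}\,\dd t+b\int_0^1A(t)\sqrt{e'(t)}\,\dd t\,.
\end{equation}
\end{lemma}

\begin{proof}
The process $M_t=V_{e(t)}$ is a martingale in the filtration of the Brownian motion $\int_0^{e(t)}\sqrt{(e^{-1})'}\,\dd B$. It has $e_M=e$, and by the It\^o isometry $X(M)$ is the first integral in Eq.~\eqref{eq:speed}. Likewise $M'_t=V_{e^{-1}(t)}$ has $e_{M'}=e^{-1}$, and $X(M')$ is the second integral.

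In the unit square, $D_M(q)$ is the area of $\{(t,y):y>\max\{q,e(t)\}\}$, and $D_{M'}(q')$ is the area of $\{(t,y):t>\max\{q',e^{-1}(y)\}\}$. These sets lie on opposite sides of the graph of $e$, and both avoid the rectangle $[0,q']\times[0,q]$. Hence
\[
D_M(q)+D_{M'}(q')\le1-qq'\qquad\text{for all }q,q'\in[0,1]\,.
\]
Use $M$ and $M'$ as trial martingales in Eq.~\eqref{eq:K}. Since $S\ge0$, the functional in Eq.~\eqref{eq:relaxed} is at least $T_vX(M)+T_hX(M')$ for every $\pi$. Setting $(T_v,T_h)=(\epsilon a,\epsilon b)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gs}]
Convexity and symmetry were shown above, and $g(1/2)=P_*$ by Eq.~\eqref{eq:balanced}.

\emph{The expansion in (a), and part (b).} We have $\max_hv^{\mathsf T}Jh=\sqrt n\sum_j|y_j(v)|$. Apply Lemma~\ref{l:lind} to $Y_j=|y_j|-\sqrt{2/\pi}$, and let $n,m\to\infty$ with $a=\sqrt{n/m}$ small and fixed. Comparing with Eq.~\eqref{eq:gsnorm} gives
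\begin{equation}\label{eq:edge}
\|(a,1)\|=\sqrt{2/\pi}+\Pa\,a+O(a^{4/3})\,.
\end{equation}
This is the expansion in (a). Part (b) says that $g$ lies above its tangent at $0$ and below its chord on $[0,1/2]$.

\emph{The bounds on $\Pa$.} The union bound gives $\Pa\le\sqrt{2(1-2/\pi)\log2}<0.710$.

For the lower bound we use the conditional sign of a Brownian motion $W$, a martingale familiar from rounding algorithms \cite{EN}. Let $\tilde V_\tau=\E[\mathrm{sign}\,W_1\mid W_\tau]$. It satisfies $\E\tilde V_\tau^2=\frac2\pi\arcsin\tau$ and $\E[\tilde V_\tau W_\tau]=\sqrt{2/\pi}\,\tau$. After the time change $\tau=\sin(\pi t/2)$ it meets the hypotheses of Lemma~\ref{l:speed}, with $A(t)=\sqrt{\cos(\pi t/2)}$.

Choose $e(t)=\sin(\pi t/2)$. The coefficient of $b$ in Eq.~\eqref{eq:speed} is then exactly $\sqrt{2/\pi}$. Comparison with Eq.~\eqref{eq:edge} yields
\[
\Pa\ge\sqrt{\frac2\pi}\int_0^1\frac{\sqrt{\cos(\pi t/2)}}{(1-t^2)^{1/4}}\,\dd t\,.
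\]
In the product $\cos(\pi t/2)=(1-t^2)\prod_{k\ge1}(1-t^2/(2k+1)^2)$, the logarithm of the infinite product is concave in $t^2$. Hence $\cos(\pi t/2)\ge(1-t^2)(\pi/4)^{t^2}$. Under the weight $(1-t^2)^{1/4}$ the mean of $t^2$ is $2/7$, so Jensen's inequality gives
\[
\Pa\ge\frac{\Gamma(5/4)}{\sqrt2\,\Gamma(7/4)}\Big(\frac\pi4\Big)^{1/7}>0.673\,.
\]

\emph{Part (c).} By Eq.~\eqref{eq:norm}, $\|(a,b)\|^2$ is concave and symmetric in $(a^2,b^2)$. So it is at most $\frac12(a^2+b^2)\|(1,1)\|^2=2P_*^2(a^2+b^2)$, which is the upper bound.

For the lower bound we use one further known result: \emph{there is a martingale $V$ as in Lemma~\ref{l:speed} with $\int_0^1A\,\dd t=P_*$.} It is constructed from the zero temperature Parisi solution of the SK model in \cite[Sec.~4]{EMS}, assuming that the order parameter is strictly increasing. That assumption is proved in \cite[Theorem~1.3]{Chen}, following the positive temperature result of \cite{Lop}.

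Let $I(t)=\int_0^tA$, which is $1$-Lipschitz. Since $\E V_1^2=1$, we have $V_1=\pm1$, and so $\E|V_1-V_t|=\E(1-V_t^2)=1-t$. H\"older's inequality with exponents $4/3$ and $4$ gives
\[
|P_*-I(t)|=\big|\E(V_1-V_t)(B_1-B_t)\big|\le C(1-t)^{5/4}\,.
\]
We may therefore fix $t_0\in(0,1)$ close to $1$ such that
\[
\delta:=\frac{I(t_0)}{t_0}-\frac{P_*-I(t_0)}{1-t_0}>0\,.
\]
For small $|\eta|$, let $e$ be linear on $[0,t_0]$ and on $[t_0,1]$, with $e(t_0)=t_1:=t_0+\eta$. The two integrals in Eq.~\eqref{eq:speed} are
\begin{align*}
I(t_1)\sqrt{\frac{t_0}{t_1}}+(P_*-I(t_1))\sqrt{\frac{1-t_0}{1-t_1}}&=P_*-\frac{\delta\eta}{2}+O(\eta^2)\,,\\
I(t_0)\sqrt{\frac{t_1}{t_0}}+(P_*-I(t_0))\sqrt{\frac{1-t_1}{1-t_0}}&=P_*+\frac{\delta\eta}{2}+O(\eta^2)\,.
\end{align*}
Thus $g(\theta)\ge P_*+\frac12\delta\eta(1-2\theta)-C\eta^2$. Taking $\eta$ to be a small multiple of $1-2\theta$ proves (c).

Finally, $g$ is convex and has its only minimum at $1/2$, so it is strictly decreasing on $[0,1/2]$.
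\end{proof}

\section{Application: Graph Partitioning}\label{s:graph}

Following Fu and Anderson \cite{FA}, the authors of \cite{HPG} considered a random bipartite graph with parts of even sizes $n$ and $m$. Each edge is present independently with a fixed probability $p\in(0,1)$. Both parts are to be divided equally between two clusters, and $C^*$ is the smallest possible number of edges joining the clusters. They gave a replica prediction for $C^*$ when $n$ and $m$ are comparable. We prove it, and extend it to all sizes.

Let $\varsigma=\sqrt{p(1-p)}$, and let $d_n$ be the mean absolute difference of two independent $\mathrm{Binomial}(n/2,p)$ variables.

\begin{theorem}\label{t:graph}
As $n\to\infty$, uniformly in $m\ge n$,
\begin{equation}
\E C^*=\frac{pnm}{2}-\frac\varsigma2\sqrt{nm}\;\|(\sqrt n,\sqrt m)\|-\frac m2\Big(d_n-\varsigma\sqrt{2n/\pi}\Big)+o(n\sqrt m)\,.
\end{equation}
\end{theorem}

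The third term is $O(m)$ by the Berry-Esseen theorem in Wasserstein distance. It can therefore be dropped when $m=o(n^2)$, and what remains is the formula of \cite{HPG}.

\begin{proof}
Call a configuration balanced if its spins sum to zero, and let $\Omega$ be the biadjacency matrix with $p$ subtracted from each entry. Then
\[
\E C^*=\frac{pnm}{2}-\frac12\,\E\max_{v,h\text{ balanced}}v^{\mathsf T}\Omega h\,.
\]

We first note that the balance constraints are harmless for Gaussian processes. Any $v$ becomes balanced after its first $k$ spins are reversed, for some $0\le k\le n$ \cite{Knu}. So the hypercube is covered by $n+1$ images of the balanced set under sign changes. For a Gaussian process whose law is invariant under sign changes, the maxima over these images have the same mean. By Gaussian concentration, imposing balance lowers the expected maximum by at most $\sqrt{2\log(n+1)}$ times the standard deviation of the process. For two layers, $n+1$ is replaced by $(n+1)(m+1)$.

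By passing to subsequences, it suffices to consider two cases.

\emph{Bounded $m/n$.} Replace the entries of $\Omega$ by those of $\varsigma J$ one at a time, as in Lemma~\ref{l:lind} or \cite{CH}. Each replacement changes $u(t)$ by $O(t^3)$. By Eq.~\eqref{eq:soft}, the expected maxima differ by $O(nmt^2+(n+m)/t)$, which is $O(n^{4/3})$ for $t=n^{-1/3}$. Removing the constraints costs $O(n\sqrt{\log n})$. The theorem now follows from Eq.~\eqref{eq:gsnorm}.

\emph{Diverging $m/n$.} For balanced $v$, the variables $x_j(v)=\sum_i\Omega_{ij}v_i$ are independent and symmetric, with $\E|x_j(v)|=d_n$. The best balanced $h$ equals $+1$ on the $m/2$ largest of them. We compare its value with $\sum_j|x_j(v)|$.

Let $\Delta\ge0$ be the largest amount, over all balanced $v$, by which the number of positive or of negative $x_j(v)$ exceeds $m/2$. Hoeffding's inequality and a union bound give $\E\Delta\le C\sqrt{nm}$. Now fix $\delta>0$. For large $n$, the central limit theorem gives $\mathbb P(x_j(v)>\delta\sqrt n)\le\frac12-c_\delta$ with $c_\delta>0$. So, outside an event of probability $2^{n+1}e^{-2c_\delta^2m}$, every balanced $v$ has at most $m/2$ values above $\delta\sqrt n$ and at most $m/2$ below $-\delta\sqrt n$.

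In that case the best $h$ has the wrong sign at no more than $\Delta$ sites, each with $|x_j|\le\delta\sqrt n$. The loss is at most $2\delta\sqrt n\,\Delta$. On the exceptional event it is at most $2nm$. Since $\delta$ is arbitrary,
\[
\E\max_{v,h\text{ balanced}}v^{\mathsf T}\Omega h=\E\max_{v\text{ balanced}}\sum_j|x_j(v)|+o(n\sqrt m)\,.
\]

Apply Lemma~\ref{l:lind} to the uniformly sub-Gaussian processes $Y_j=(|x_j|-d_n)/(\varsigma\sqrt n)$. By the two-dimensional central limit theorem, their covariance is $\xi_{\rm arc}(v\cdot v'/n)+o(1)$, uniformly in $v,v'$. By Eqs.~\eqref{eq:soft} and \eqref{eq:interp}, discarding this $o(1)$ changes the expected Gaussian maximum by $o(\sqrt n)$. Removing the constraint on $v$ changes it by $O(\sqrt{\log n})$. The right side above therefore equals
\[
m\,d_n+\varsigma\,\Pa\,n\sqrt m+o(n\sqrt m)\,.
\]
Eq.~\eqref{eq:edge} converts this into the stated formula.
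\end{proof}

\section{Application: Wide Restricted Boltzmann Machines}\label{s:rbm}

Consider a random RBM with $n\to\infty$ and $m/n\to\infty$. Theorem~\ref{t:wide} shows that the contribution of its visible layer passes through three regimes as the temperature is lowered.

At fixed $T$ we have $s\to0$, $\xi_s(q)\to q^2$ and $\gamma\to\beta^2/\sqrt2$. Using $\mu_s=\log2+s^2/2-s^4/4+O(s^6)$, we obtain
\begin{equation}
\E\log Z=m\log2+\frac{\beta^2}{2}\sqrt{nm}+n\Big(p_{\rm SK}(\beta^2)-\frac{\beta^4}{4}\Big)+o(n)\,.
\end{equation}
The visible layer contributes the free energy of an SK model at temperature $T^2$, much as in the Hopfield model at large load. The transition at $T=1$ appears only in the term of order $n$, which the $o(n+m)$ error of Eq.~\eqref{eq:CIM} would not resolve.

When $T$ is of order $(n/m)^{1/4}$, the parameter $s$ is of order one and $\gamma\to\infty$. The visible layer then contributes the ground state energy of the mixture $\xi_s$. This mixture contains infinitely many $p$-spin interactions, because $\log\cosh$ is not a polynomial.

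At still lower temperatures the hidden layer freezes as well, and
\begin{equation}
\E\max_{v,h}v^{\mathsf T}Jh=m\sqrt{2n/\pi}+\big(\Pa+o(1)\big)\,n\sqrt m\,.
\end{equation}
The effective model is SK if the limit of large width is taken first, and is the arcsine mixture if the limit of zero temperature is taken first.

\section{Conclusion}\label{s:concl}

We have shown that one function $\Phi$ describes the bipartite SK model for all layer sizes and all temperatures, accurately enough to resolve the smaller layer. This function is convex in the two effective temperatures. At zero temperature it reduces to a norm, which interpolates strictly monotonically between the Parisi and replica symmetric values and also governs bipartite graph partitioning.

The convexity extends to deep networks. Suppose there are several species with fractions $\alpha_I$. Let the covariance of $\beta H$ be $N\,\Xi$, where $\Xi$ is a polynomial with non-negative coefficients in the normalized overlaps of the species. Deep Boltzmann machines are of this form. By \cite{CIM}, the limit of $N^{-1}\E\log Z$ is
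\[
\inf_{(q_I)}\Big\{\sum_I\alpha_I\Lambda(q_I)+\frac12\,\Xi(1,\dots,1)-\frac12\int_0^1\Xi\big((q_I(x))_I\big)\,\dd x\Big\}\,.
\]
The rearrangement inequality applies to each monomial of $\Xi$. So the proof of Theorem~\ref{t:convex}, with $\tau=\sqrt{\alpha_I}$ in Eq.~\eqref{eq:K}, shows that this limit is convex in $(\sqrt{\alpha_I})_I$ at fixed $\Xi$.

Our results concern free energies, for zero biases and independent weights. We have not proved a rate for $\varepsilon_n$ or strict convexity of $g$. It would also be interesting to know whether Theorem~\ref{t:uniform} has an analogue for deep networks whose widths have different orders of magnitude. A narrow layer is then coupled to a system that is itself glassy, and the sum over its neighbors no longer factorizes.

\end{document}
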